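\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FOT}{\ensuremath{\mathbf{FOT}}}
\newcommand{\Ind}{\ensuremath{\mathbf{Ind}}}
\newcommand{\PA}{\ensuremath{\mathsf{PA}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\dep}{{=}}

\title{Resplendent teams and chronic resplendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that a resplendent model need not be chronically resplendent. For every regular uncountable cardinal $\kappa$ we construct, in ZFC, a resplendent graph of cardinality $\kappa$ all of whose resplendent expansions have $\aleph_0$-categorical theories. We also show that every resplendent model of true arithmetic is chronically resplendent. As an application, we consider the teams whose elementary properties determine which formulas of independence logic they satisfy. Team semantics can be carried out within such teams over resplendent models of true arithmetic, but not over our graph.
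\end{abstract}

\maketitle

\section{Introduction}

In this paper, we answer an old question about resplendent models, and we apply the answer to the relation between team semantics and elementary team properties.

In team semantics, formulas are evaluated on sets of assignments, called \emph{teams}. Dependence logic \cite{Van07} and independence logic (\Ind) \cite{GV13} are based on this semantics, and their sentences have the expressive power of existential second-order logic. Kontinen and Yang \cite{KY23} isolated a logic \FOT{} which defines exactly the elementary team properties. They also extended the completeness theorem of Kontinen and V\"a\"an\"anen \cite{KV13} for first-order consequences of dependence logic. Both completeness proofs rest on the fact that, in a countable recursively saturated model, a sentence of dependence logic is true as soon as its first-order consequences are.

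The models with this property (for all choices of parameters) are the \emph{resplendent} models of Barwise and Schlipf \cite{BS76}; see also Ressayre \cite{Res77}. Let us call a team resplendent if the model expanded by the team is resplendent. These are exactly the teams which satisfy an \Ind-formula as soon as they satisfy its \FOT-consequences (Proposition \ref{teams}). The clauses for disjunction and existential quantification replace a team by new teams. It is therefore natural to ask whether these can always be chosen resplendent again, so that an evaluation never leaves the teams governed by their elementary properties.

The underlying question belongs to classical model theory. A model is \emph{chronically resplendent} if every existential second-order sentence consistent with it is witnessed by a resplendent expansion. Countable resplendent models are chronically resplendent, by work of Schlipf \cite{Sch78}, and Schmerl \cite{Schm89} proved that they are even totally resplendent. Whether every resplendent model is chronically resplendent is a long-standing question of the subject (for background see \cite{Kos11,KS06}), and we know of no earlier answer. Our main result is that the answer is negative in a strong sense.

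\begin{theorem}\label{main}
For every regular uncountable cardinal $\kappa$ there is a resplendent graph $G$ of cardinality $\kappa$, elementarily equivalent to the random graph, such that every resplendent expansion of $G$ by finitely many relations has an $\aleph_0$-categorical theory. In particular, $G$ is not chronically resplendent.
\end{theorem}

For instance, $G$ has no resplendent expansion by a function that is injective but not surjective. The graph is the random graph as it is defined inside a suitable $\kappa$-like model $N$ of arithmetic. In Section \ref{sec:graph} we show that $G$ is resplendent and that all its automorphisms are definable in $N$. In Section \ref{sec:exp} we code arbitrary relations by automorphisms, and conclude that every resplendent expansion of $G$ is definable in $N$. An overspill argument then proves Theorem \ref{main}.

The construction draws on several known ideas. Structures with only definable automorphisms were built inside models of strong theories by Shelah \cite{She78} and by Rubin and Shelah \cite{RS80}, in the case of Boolean algebras. Our model $N$ is a chain of conservative end extensions in the style of Gaifman \cite{Gai76}, and Lemma \ref{N} below collects standard arguments about rigid and rather classless models (see \cite{Kau77,Schm81,KS06}). Coding relations by unary predicates in the presence of the independence property goes back to Baldwin and Shelah \cite{BaSh85}. The new points are that a structure with so few automorphisms can be resplendent, and that its automorphisms then control all its resplendent expansions.

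In Section \ref{sec:arith} we prove a complementary result: a resplendent model is chronically resplendent whenever it interprets a model of Peano arithmetic (\PA) satisfying all true $\Pi_1$-sentences. The proof uses the arithmetized completeness theorem, which Bovykin and Kaye \cite{BK02} combined with resplendence in their study of order types. In Section \ref{sec:app} we return to teams.

\section{Preliminaries}

All vocabularies are finite, except for the vocabulary $\LL$ of arithmetic in Section \ref{sec:graph}. We write $\mathsf{a},\mathsf{x},\mathsf{R}$ for finite sequences of elements, variables and relations. Functions and constants are treated as relations when convenient. Interpretations are first-order and may use tuples, quotients and parameters. A model isomorphic to an interpreted one is also called interpretable.

A \emph{$\Sigma^1_1$-sentence over} a model $M$ is a sentence $\exists\mathsf{R}\,\phi(\mathsf{R},\mathsf{a})$, where $\phi$ is first-order and $\mathsf{a}$ is in $M$. It is \emph{consistent with $M$} if it is true in some model of $\Th(M,\mathsf{a})$.

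\begin{defn}
A model $M$ is \emph{resplendent} if it satisfies every $\Sigma^1_1$-sentence over $M$ that is consistent with $M$. It is \emph{chronically resplendent} if, for every such sentence $\exists\mathsf{R}\,\phi(\mathsf{R},\mathsf{a})$, there is a resplendent expansion $(M,\mathsf{R})$ satisfying $\phi(\mathsf{R},\mathsf{a})$.
\end{defn}

Recall that a model is \emph{recursively saturated} if it realizes every recursive, finitely satisfiable set of formulas with finitely many variables and parameters.

\begin{fact}[\cite{BS76}; see also {\cite[Chapter 15]{Kaye}}]\label{BS}
Every infinite model is elementarily equivalent to a countable recursively saturated model. Countable recursively saturated models are resplendent, and resplendent models are recursively saturated.
\end{fact}

The following consequences are standard.

\begin{lem}\label{int}
Let $A$ be an infinite resplendent model.
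\begin{enumerate}
\item[(i)] Every model interpretable in $A$ is resplendent.
\item[(ii)] Any two elementarily equivalent models interpretable in $A$ are isomorphic. In particular, if two tuples of $A$ have the same type, then some automorphism of $A$ maps one to the other.
\end{enumerate}
\end{lem}
\begin{proof}
In both items we have to verify a $\Sigma^1_1$-sentence over $A$. It suffices to verify it in a countable recursively saturated model $A_0$ of the theory of $A$ with the relevant parameters.

(i) Let $B$ be interpreted in $A$, and let $\Phi$ be a $\Sigma^1_1$-sentence consistent with $B$. The corresponding model $B_0$ interpreted in $A_0$ is countable, recursively saturated and elementarily equivalent to $B$, including the parameters of $\Phi$. Hence $B_0\models\Phi$, and so $A_0$ satisfies the translation of $\Phi$.

(ii) The corresponding models $B_0$ and $B_0'$ interpreted in $A_0$ are elementarily equivalent. Suppose that $\mathsf{u}$ in $B_0$ and $\mathsf{v}$ in $B_0'$ have the same type, and let $u\in B_0$. The conditions
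\[B_0\models\theta(\mathsf{u},u)\iff B_0'\models\theta(\mathsf{v},y),\]
for all formulas $\theta$, form a recursive and finitely satisfiable set of formulas over $A_0$. They are therefore satisfied by some $y$. The same holds with $B_0$ and $B_0'$ interchanged, so a back-and-forth construction gives an isomorphism. For the last claim, apply this to $(A,\mathsf{a})$ and $(A,\mathsf{b})$.
\end{proof}

Next we recall some facts about arithmetic. An extension $N'$ of $N$ is \emph{conservative} if, for every set $X$ definable with parameters in $N'$, the set $X\cap N$ is definable with parameters in $N$.

\begin{fact}[see {\cite[Chapters 1 and 2]{KS06}}]\label{arith}
Let $N$ be an expansion of a model of \PA{} to a countable vocabulary, satisfying induction for all formulas.
\begin{enumerate}
\item[(i)] (MacDowell--Specker, Phillips, Gaifman) $N$ has a proper conservative elementary end extension.
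\item[(ii)] (Ehrenfeucht's lemma) If $a,b\in N$ have the same type over $P\subseteq N$, and $b$ is definable from $a$ and parameters in $P$, then $a=b$.
\end{enumerate}
\end{fact}

\begin{fact}[Arithmetized completeness; see {\cite[Chapter 13]{Kaye}}]\label{act}\leavevmode
\begin{enumerate}
\item[(i)] A recursive theory with an infinite model has a model with domain $\NN$ whose relations are arithmetical.
\item[(ii)] Let $P\models\PA$, and let $t\in P$ code a set of sentences which is consistent according to $P$. Then $P$ interprets a model of all the standard sentences in $t$.
\end{enumerate}
\end{fact}

An \emph{extension requirement} in a graph is a pair of disjoint finite sets of vertices. A \emph{witness} for it is a vertex outside both sets which is adjacent to every vertex of the first set and to no vertex of the second. The \emph{extension axioms} say that every requirement has a witness, and hence infinitely many. They axiomatize the theory of the random graph, which is complete and has quantifier elimination.

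Finally, a team $X$ over $M$ with finite domain $\{v_1,\dots,v_k\}$ determines the relation $rel(X)=\{s(\mathsf{v})\mid s\in X\}$. We use the team semantics of \cite{KY23}. Thus $X$ satisfies $\phi\vee\psi$ if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$. It satisfies $\exists x\phi$ if $\phi$ is satisfied by some team obtained by giving each $s\in X$ a nonempty set of values for $x$. It satisfies $\forall x\phi$ if $\phi$ is satisfied by the team $X(M/x)$, in which each $s\in X$ receives all values. The atom $\dep(\mathsf{x},y)$ says that $\mathsf{x}$ determines $y$ in $X$, and it is expressible in \Ind.

\begin{fact}[\cite{KY23,Gal12}]\label{expr}
Over nonempty teams with a fixed nonempty finite domain, \FOT{} defines exactly the first-order properties of $(M,rel(X))$, and \Ind{} defines exactly the $\Sigma^1_1$-properties of $(M,rel(X))$. The empty team satisfies all formulas of both logics.
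\end{fact}

\section{A resplendent graph with few automorphisms}\label{sec:graph}

In this section, we define the graph $G$, show that it is resplendent, and determine its automorphisms. Fix a regular uncountable cardinal $\kappa$.

Let $\LL_0=\{0,1,+,\times,<\}$, let $\LL_{n+1}=\LL_n\cup\{S_n\}$ with $S_n$ a unary predicate, and let $\LL=\bigcup_n\LL_n$. Let $N_0$ be the standard model of arithmetic in which each $S_n$ is interpreted, by recursion on $n$, as the set of G\"odel numbers of true $\LL_n$-sentences. We define an elementary chain $(N_\alpha)_{\alpha<\kappa}$, taking unions at limits. Given $N_\alpha$, take a proper conservative elementary end extension and choose a new element $c_\alpha$ in it. Let $N_{\alpha+1}$ consist of the elements definable from $c_\alpha$ and parameters in $N_\alpha$. As there are definable Skolem functions, $N_{\alpha+1}$ is again a conservative elementary end extension of $N_\alpha$. Put
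\[N=\bigcup_{\alpha<\kappa}N_\alpha .\]

In this section and the next, \emph{definable} without qualification means definable in $N$ by an $\LL$-formula with parameters. A bounded definable set is called \emph{coded}. Such a set $F$ has the code $\sum_{i\in F}2^i$ and a cardinality in the sense of $N$. A family of coded sets is coded if the set of their codes is. For a map $g$, we write $g[D]$ for the image under $g$ of a set, a relation or a family of sets.

\begin{lem}\label{N}\leavevmode
\begin{enumerate}
\item[(i)] $|N|=\kappa$, and a subset of $N$ is bounded iff its cardinality is less than $\kappa$.
\item[(ii)] If $X\subseteq N^k$ and $X\cap[0,a]^k$ is definable for every $a\in N$, then $X$ is definable.
\item[(iii)] The $\LL$-model $N$ has no automorphism other than the identity.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each $N_\alpha$ is a proper initial segment of cardinality less than $\kappa$, and $\kappa$ is regular.

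(ii) Using a pairing function we may assume that $k=1$. The code of $X\cap[0,c_\alpha]$ is less than $2^{c_\alpha+1}$, so it lies in $N_{\alpha+1}$. By conservativity, $X\cap N_\alpha$ is definable in $N_\alpha$. If $\alpha$ is a limit ordinal, the parameters of the definition lie in $N_\beta$ for some $\beta<\alpha$. By Fodor's lemma, a single $\beta$ works for $\kappa$ many $\alpha$. There are fewer than $\kappa$ formulas with parameters in $N_\beta$, so one of them defines $X\cap N_\alpha$ in $N_\alpha$ for unboundedly many $\alpha$. By elementarity, it defines $X$ in $N$.

(iii) We show by induction on $\alpha$ that every automorphism $\sigma$ fixes $N_\alpha$ pointwise. This is clear for $\alpha=0$ and for limits. Suppose it holds for $\alpha$. The sets $N_{\alpha+1}$ and $\sigma[N_{\alpha+1}]$ are initial segments, so one contains the other. Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we may assume that $\sigma(c_\alpha)\in N_{\alpha+1}$. Then $\sigma(c_\alpha)$ is definable from $c_\alpha$ over $N_\alpha$, and it has the same type as $c_\alpha$ over $N_\alpha$. By Fact \ref{arith}(ii), $\sigma(c_\alpha)=c_\alpha$. Hence $\sigma$ fixes $N_{\alpha+1}$ pointwise.
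\end{proof}

\begin{defn}
Let $G=(N,E)$ be the graph in which two elements $x<y$ are adjacent iff the $x$-th binary digit of $y$ is $1$.
\end{defn}

For a coded set $F\subseteq[0,d]$, put $v(F,d)=2^{d+1}+\sum_{i\in F}2^i$. Then $v(F,d)>d$, and
\begin{equation}\label{trace}
\{y\le d\mid E(y,v(F,d))\}=F.
\end{equation}
In particular, $G$ satisfies the extension axioms, and so does its standard part $(\NN,E)$.

\begin{prop}\label{resp}
$G$ is resplendent.
\end{prop}
\begin{proof}
Let $\exists\mathsf{R}\,\phi(\mathsf{R},\mathsf{a})$ be consistent with $G$. Let $\theta(\mathsf{x})$ be the conjunction of all literals true of $\mathsf{a}$ in $G$. The extension axioms together with $\theta(\mathsf{c})\wedge\phi(\mathsf{R},\mathsf{c})$, for new constants $\mathsf{c}$, form a recursive theory with an infinite model. By Fact \ref{act}(i), it has an arithmetical model $K$ with domain $\NN$.

Let $\mathsf{m}$ be a tuple satisfying $\theta$ in $(\NN,E)$. The back-and-forth construction which always chooses the least suitable number extends $\mathsf{c}^K\mapsto\mathsf{m}$ to an isomorphism from the graph of $K$ onto $(\NN,E)$. This isomorphism is arithmetical, uniformly in $\mathsf{m}$. Transporting $\mathsf{R}^K$ along it, we obtain $\LL_0$-formulas which define relations $\mathsf{R}_{\mathsf{x}}$ from parameters $\mathsf{x}$, such that
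\[N_0\models\forall\mathsf{x}\big(\theta(\mathsf{x})\to\phi(\mathsf{R}_{\mathsf{x}},\mathsf{x})\big).\]
The same sentence holds in $N$. Hence $(G,\mathsf{R}_{\mathsf{a}})\models\phi(\mathsf{R},\mathsf{a})$.
\end{proof}

\begin{theorem}\label{aut}
Every automorphism of $G$ is definable.
\end{theorem}
\begin{proof}
Let $g$ be an automorphism of $G$. By Lemma \ref{N}(i), both $g$ and $g^{-1}$ map bounded sets to bounded sets. We proceed in four steps.

In \underline{Step 1}, we show that $g[F]$ is coded whenever $F$ is a coded set. Choose $c$ with $g[F]\subseteq[0,c]$, and then $d$ with $g^{-1}[[0,c]]\subseteq[0,d]$. Note that $F\subseteq[0,d]$, and put $v=v(F,d)$. For $y\le c$, we have by (\ref{trace}) that
\[y\in g[F]\iff E(g^{-1}(y),v)\iff E(y,g(v)).\]
Thus $g[F]=\{y\le c\mid E(y,g(v))\}$, which is coded.

In \underline{Step 2}, we show that $g[\mathcal{F}]$ is coded whenever $\mathcal{F}$ is a coded family of subsets of an interval $I=[0,a]$. The set $V=\{v(F,a)\mid F\in\mathcal{F}\}$ is coded. By Step 1, so are $g[V]$ and $g[I]$. By (\ref{trace}),
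\[g[\mathcal{F}]=\big\{\{y\in g[I]\mid E(y,w)\}\ \big|\ w\in g[V]\big\},\]
and this family is coded.

In \underline{Step 3}, we show that $g[D]$ is definable whenever $D\subseteq N^k$ is definable. Write $y\prec y'$ for $g^{-1}(y)<g^{-1}(y')$. First let $I=[0,a]$ and $\mathcal{F}=\{[0,b]\mid b\le a\}$. For $y,y'\in g[I]$, we have $y\prec y'$ iff some member of $g[\mathcal{F}]$ contains $y$ but not $y'$. By Step 2, the restriction of $\prec$ to $g[I]$ is therefore definable.

Next, suppose that $D\subseteq I^k$. The \emph{pattern} of a tuple $\mathsf{t}$ is the set $\{(i,j)\mid t_i<t_j\}$. A tuple is determined by its pattern and its set of entries. For each of the finitely many patterns $\pi$, let $\mathcal{F}_\pi$ be the coded family of the sets of entries of those tuples in $D$ which have pattern $\pi$. A tuple $\mathsf{y}\in g[I]^k$ lies in $g[D]$ iff its set of entries lies in $g[\mathcal{F}_\pi]$, where $\pi$ is its pattern with respect to $\prec$. So $g[D]$ is definable.

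Finally, let $D$ be an arbitrary definable relation. Given $c$, choose $d$ with $g^{-1}[[0,c]]\subseteq[0,d]$. Then $g[D]\cap[0,c]^k=g[D\cap[0,d]^k]\cap[0,c]^k$, which is definable. By Lemma \ref{N}(ii), $g[D]$ is definable.

In \underline{Step 4}, we recover $g$. By Step 3 the order $\prec$ is definable, and by Step 1 each set $\{z\mid z\prec y\}$ is coded. Let $h(y)$ be the cardinality of this set in the sense of $N$. Then $h$ is definable, and it is strictly increasing from $\prec$ to $<$. Moreover, $h(g(0))=0$ and $h(g(x+1))=h(g(x))+1$. The range of $h$ is definable, contains $0$ and is closed under successor, so it is all of $N$. Thus $\sigma=h\circ g$ is an automorphism of $(N,<)$. It maps definable relations to definable relations, because $g$ and $h$ do.

The images of $+$ and $\times$ under $\sigma$ are therefore definable operations. Since $\sigma$ fixes $0$ and commutes with the successor function, they satisfy the usual recursion equations. By induction in $N$, they are $+$ and $\times$. So $\sigma$ is an $\LL_0$-automorphism. Suppose that $\sigma$ is an $\LL_n$-automorphism. Then $\sigma[S_n]$ is a definable set of $\LL_n$-sentences of $N$ which satisfies Tarski's clauses, just as $S_n$ does. By induction in $N$ on the complexity of sentences, $\sigma[S_n]=S_n$.

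It follows that $\sigma$ is an $\LL$-automorphism, and so it is the identity by Lemma \ref{N}(iii). Hence $g=h^{-1}$ is definable.
\end{proof}

\section{The resplendent expansions of the graph}\label{sec:exp}

In this section, we prove Theorem \ref{main}. We first show that every relation on the countable random graph can be defined from automorphisms, by a formula depending only on the arity. In the next two lemmas, $\Gamma=(V,E)$ is a countable model of the extension axioms.

\begin{lem}\label{unary}
For every $S\subseteq V$ there are automorphisms $f,f'$ of $\Gamma$ such that, for all $x\in V$,
\begin{equation}\label{xor}
x\in S\iff\text{exactly one of }E(x,f(x))\text{ and }E(x,f'(x))\text{ holds.}
\end{equation}
\end{lem}
\begin{proof}
We build $f$ and $f'$ as unions of finite partial automorphisms $p$ and $p'$, each of which is a fixed-point-free involution of its domain. We maintain (\ref{xor}) for all $x\in\mathrm{dom}(p)\cap\mathrm{dom}(p')$. Initially both maps are empty. By symmetry, it suffices to show how to add a given vertex $x\notin\mathrm{dom}(p)$ to the domain of $p$.

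By the extension axioms, there is a vertex $y\notin\mathrm{dom}(p)\cup\mathrm{dom}(p')\cup\{x\}$ such that
\[E(y,u)\iff E(x,p(u))\quad\text{for all }u\in\mathrm{dom}(p),\]
and we may also prescribe whether $E(x,y)$ holds. If $x\in\mathrm{dom}(p')$, we do so in the way required by (\ref{xor}). As $p$ is an involution, $p\cup\{(x,y),(y,x)\}$ is again a partial automorphism. No condition arises at $y$, since $y\notin\mathrm{dom}(p')$.
\end{proof}

\begin{lem}\label{kary}
For every $k\ge1$ there is a formula $\delta_k(x_1,\dots,x_k)$, in the vocabulary consisting of $E$ and finitely many unary predicates, such that every $R\subseteq V^k$ is defined by $\delta_k$ in some expansion of $\Gamma$.
\end{lem}
\begin{proof}
There are countably many extension requirements, each with infinitely many witnesses. We can therefore partition $V$ into sets $W_0,\dots,W_k$, each containing infinitely many witnesses for every requirement. Every $k$-tuple avoids some $W_j$. So it suffices to define, for each $W\in\{W_0,\dots,W_k\}$ and $U=V\setminus W$, the relation $R'=R\cap U^k$, and then to take the disjunction of the $k+1$ definitions.

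We choose pairwise disjoint sets $A_1,\dots,A_k\subseteq V$ and distinct vertices $z_{\mathsf{t}}\in W$, for $\mathsf{t}\in R'$, such that for all $i$:
\begin{enumerate}
\item[(a)] $E(z_{\mathsf{t}},a)\iff E(t_i,a)$, for all $\mathsf{t}\in R'$ and $a\in A_i$;
\item[(b)] for all distinct $u,u'\in U$, some $a\in A_i$ is adjacent to $u$ but not to $u'$.
\end{enumerate}
We enumerate the tuples $\mathsf{t}\in R'$ and the triples $(i,u,u')$ in a single list, and choose one new vertex at each stage.

For a tuple $\mathsf{t}$, condition (a) prescribes the adjacency of $z_{\mathsf{t}}$ to the finitely many vertices already put into $A_1,\dots,A_k$. These sets are disjoint, so this is an extension requirement, and it has a new witness in $W$.

For a triple $(i,u,u')$, let $T$ be the finite set of tuples treated so far. Consider the vertices $u$, $u'$, and $t_i$, $z_{\mathsf{t}}$ for $\mathsf{t}\in T$. We add to $A_i$ a new vertex whose neighbours among them are exactly $u$ and those $z_{\mathsf{t}}$ for which $t_i=u$. The vertices $z_{\mathsf{t}}$ are distinct and lie outside $U$, so this preserves (a) and secures (b) for the triple.

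Put $Z=\{z_{\mathsf{t}}\mid\mathsf{t}\in R'\}$. By (a) and (b), a tuple $\mathsf{x}$ belongs to $R'$ iff
\[\bigwedge_{i=1}^k x_i\in U\ \wedge\ \exists z\in Z\ \bigwedge_{i=1}^k\forall a\in A_i\ \big(E(z,a)\leftrightarrow E(x_i,a)\big).\qedhere\]
\end{proof}

\begin{prop}\label{def}
If $H=(G,\mathsf{R})$ is a resplendent expansion of $G$, then the relations $\mathsf{R}$ are definable.
\end{prop}
\begin{proof}
Let $R$ be one of these relations, of arity $k$. Replace each unary predicate in $\delta_k$ by the right-hand side of (\ref{xor}), using two new function symbols for each predicate. Call the resulting formula $\delta_k'(\mathsf{f},\mathsf{x})$. Consider the $\Sigma^1_1$-sentence
\[\exists\mathsf{f}\,\big(\text{the functions }\mathsf{f}\text{ are automorphisms of the graph}\ \wedge\ \forall\mathsf{x}\,(R\mathsf{x}\leftrightarrow\delta'_k(\mathsf{f},\mathsf{x}))\big).\]
By Lemmas \ref{unary} and \ref{kary}, it is true in every countable model of $\Th(H)$. So it is true in $H$. Its witnesses $\mathsf{f}$ are definable by Theorem \ref{aut}, and hence so is $R$.
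\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{N}(i) and Proposition \ref{resp}, $G$ is a resplendent model of the extension axioms of cardinality $\kappa$. Let $H$ be a resplendent expansion of $G$. By Proposition \ref{def}, there is an $n$ such that all relations of $H$ are defined by $\LL_n$-formulas with parameters.

Substituting these definitions into formulas and applying $S_n$, we obtain a definable relation $\Sat(\theta,s)$ which satisfies Tarski's clauses for $H$. Here $\theta$ ranges over the formulas of the vocabulary of $H$ in the sense of $N$, and $s$ ranges over coded assignments. For standard $\theta$, the relation $\Sat$ agrees with truth in $H$.

Let $g$ be an automorphism of $H$. It is an automorphism of $G$, so it is definable by Theorem \ref{aut}. We may therefore use induction in $N$ on the complexity of $\theta$ to obtain
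\begin{equation}\label{inv}
\Sat(\theta,s)\iff\Sat(\theta,g\circ s)
\end{equation}
for all $\theta$ and $s$, including nonstandard ones.

Suppose that $\Th(H)$ is not $\aleph_0$-categorical. By the Ryll-Nardzewski theorem, $H$ realizes infinitely many $m$-types for some $m$. Let $Q(j)$ be the $\LL$-formula saying that there are two $m$-tuples which, according to $\Sat$, agree on all formulas $\theta(x_1,\dots,x_m)$ with G\"odel number at most $j$, but disagree on some formula $\theta(x_1,\dots,x_m)$. Finitely many formulas cannot separate infinitely many types, so $Q(j)$ holds for every standard $j$. By overspill, $Q(j)$ holds for some nonstandard $j$. Let $\mathsf{a}$ and $\mathsf{b}$ witness this.

The tuples $\mathsf{a}$ and $\mathsf{b}$ agree on all standard formulas, so they have the same type in $H$. By Lemma \ref{int}(ii), some automorphism of $H$ maps $\mathsf{a}$ to $\mathsf{b}$. By (\ref{inv}) they then agree on all formulas of $N$, a contradiction. Hence $\Th(H)$ is $\aleph_0$-categorical.

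Finally, $G$ satisfies the $\Sigma^1_1$-sentence saying that there is a function $f$ which is injective but not surjective. For any such $f$, the sets $f^i[G]\setminus f^{i+1}[G]$, $i\in\NN$, are nonempty, pairwise disjoint and definable in $(G,f)$ without parameters. So $\Th(G,f)$ is not $\aleph_0$-categorical, and $(G,f)$ is not resplendent. Thus $G$ is not chronically resplendent.
\end{proof}

\section{Chronic resplendence in arithmetic}\label{sec:arith}

In this section, we show that enough true arithmetic rules out the behaviour of $G$. Call a model \emph{sound} if it interprets a model of \PA{} that satisfies all true $\Pi_1$-sentences.

\begin{theorem}\label{positive}
Let $A$ be a sound resplendent model, and let $B$ be interpretable in $A$. For every $\Sigma^1_1$-sentence $\exists\mathsf{R}\,\phi(\mathsf{R},\mathsf{b})$ consistent with $B$, there is an expansion $(B,\mathsf{R})$ which satisfies $\phi(\mathsf{R},\mathsf{b})$ and is again interpretable in $A$. In particular, $B$ is chronically resplendent.
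\end{theorem}
\begin{proof}
Let $P$ be the model of arithmetic given by soundness, and let $\mathsf{c}$ be constants naming $\mathsf{b}$. Consider the following conditions on an element $t$ of $P$:
\begin{itemize}
\item according to $P$, the element $t$ codes a consistent set of sentences containing $\phi(\mathsf{R},\mathsf{c})$;
\item for each sentence $\theta(\mathsf{c})$ of the vocabulary of $(B,\mathsf{b})$: if $B\models\theta(\mathsf{b})$, then $\theta(\mathsf{c})$ belongs to the set coded by $t$.
\end{itemize}
Through the interpretations, these form a recursive set of formulas over $A$ with finitely many parameters.

Given finitely many of the conditions, let $t$ be the standard code of the set consisting of $\phi(\mathsf{R},\mathsf{c})$ and those of the relevant sentences $\theta(\mathsf{c})$ which are true in $(B,\mathsf{b})$. This set is consistent. Its consistency is a true $\Pi_1$-sentence, and so it holds in $P$. Thus the conditions are finitely satisfiable. As $A$ is recursively saturated, some $t$ satisfies all of them.

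By Fact \ref{act}(ii), $P$ interprets a model $(B',\mathsf{b}',\mathsf{R}')$ of $\Th(B,\mathsf{b})\cup\{\phi(\mathsf{R},\mathsf{c})\}$, and hence so does $A$. The models $(B,\mathsf{b})$ and $(B',\mathsf{b}')$ are elementarily equivalent and interpretable in $A$. By Lemma \ref{int}(ii), they are isomorphic. Pulling back $\mathsf{R}'$ along an isomorphism gives the required expansion, which is resplendent by Lemma \ref{int}(i).
\end{proof}

Since the expansion is again interpretable in $A$, the theorem can be applied any finite number of times in succession.

\begin{cor}
Every resplendent model of \PA{} that satisfies all true $\Pi_1$-sentences is chronically resplendent. This applies in particular to all resplendent models of true arithmetic.
\end{cor}

\section{Applications}\label{sec:app}

In this section, we apply the two theorems to team semantics. All models are infinite and all teams have finite domains. A team $X$ over $M$ is \emph{resplendent} if $(M,rel(X))$ is. In particular, the team $\{\emptyset\}$ is resplendent iff $M$ is. The next proposition shows that resplendent teams are those on which \Ind{} is determined by \FOT.

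\begin{prop}\label{teams}
Let $X$ be a nonempty team over $M$ whose domain $\mathsf{v}$ is nonempty. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is resplendent.
\item[(ii)] Let $\phi(\mathsf{v})$ be an \Ind-formula, possibly with constants for elements of $M$. If $X$ satisfies every \FOT-formula $\psi(\mathsf{v})$ in the same vocabulary such that $\phi\models\psi$, then $X$ satisfies $\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
By Fact \ref{expr}, the formulas $\phi$ in (ii) correspond to the $\Sigma^1_1$-sentences $\Phi$ over $(M,rel(X))$ which imply that the team relation is nonempty. Under this correspondence, the \FOT-consequences of $\phi$ become the first-order consequences of $\Phi$. By compactness, $\Phi$ is consistent with $(M,rel(X))$ iff all its first-order consequences hold there. As $X$ is nonempty, it suffices to test resplendence on sentences $\Phi$ of this kind.
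\end{proof}

Call a class $\mathcal{T}$ of teams over $M$ \emph{adequate} if it contains $\{\emptyset\}$, is closed under $X\mapsto X(M/x)$, and has the following property: whenever $X\in\mathcal{T}$ satisfies an \Ind-formula $\phi\vee\psi$ or $\exists x\phi$, the teams witnessing this can be chosen in $\mathcal{T}$. By induction on formulas, restricting the semantic clauses to an adequate class does not change which formulas its members satisfy.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(i)] Over every sound resplendent model there is an adequate class consisting of resplendent teams.
\item[(ii)] Over the resplendent graph $G$ there is no such class.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\mathcal{T}$ consist of the teams $X$ for which $(M,rel(X))$ is interpretable in $M$. These teams are resplendent by Lemma \ref{int}(i). The class contains $\{\emptyset\}$ and is closed under $X\mapsto X(M/x)$. Suppose that $X\in\mathcal{T}$ satisfies $\phi\vee\psi$ or $\exists x\phi$. By Fact \ref{expr}, the existence of witnessing teams is expressed by a $\Sigma^1_1$-sentence, and this sentence is true in $(M,rel(X))$. By Theorem \ref{positive}, the witnesses can be chosen in $\mathcal{T}$.

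(ii) We use the following form of the infinity sentence of dependence logic (see \cite{Van07,KY23}):
\[\exists z\,\forall x\,\exists y\,\big(\dep(z)\wedge\dep(y,x)\wedge y\neq z\big).\]
It is true in $G$. An adequate class must therefore contain a team $Y$ with domain $\{x,y,z\}$ which satisfies the quantifier-free part, and in which $x$ takes all values.

Let $D_0$ be the singleton consisting of the value of $z$ in $Y$, and put $D_{i+1}=\{s(y)\mid s\in Y,\ s(x)\in D_i\}$. These sets are definable in $(G,rel(Y))$ without parameters. They are nonempty, since $x$ takes all values. They are also pairwise disjoint: $D_0$ meets no $D_{j+1}$ because of $y\ne z$, and if $D_{i+1}$ meets $D_{j+1}$, then $D_i$ meets $D_j$ because of $\dep(y,x)$. So $\Th(G,rel(Y))$ is not $\aleph_0$-categorical. By Theorem \ref{main}, $Y$ is not resplendent.
\end{proof}

\section{Conclusion and open problems}

In this paper, we have shown that resplendence is strictly weaker than chronic resplendence in every regular uncountable cardinality, already for models of the theory of the random graph. We have also shown that the two notions agree for sound models. For team semantics, this means that a model may satisfy every sentence of dependence logic whose first-order consequences it satisfies, although the evaluation of such a sentence has to pass through a team that is not governed by its elementary properties.

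Three questions remain. First, the proof of Theorem \ref{positive} uses soundness to make consistent theories interpretable. We do not know whether a resplendent model of \PA{} that satisfies a false $\Sigma_1$-sentence must be chronically resplendent. Second, the regularity of $\kappa$ was used to ensure that automorphisms of $G$ preserve bounded sets, and the case of singular cardinals is left open. Third, it would be interesting to determine which complete theories have a resplendent model that is not chronically resplendent. The $\aleph_0$-categorical theories with the independence property are natural first candidates.

\end{document}
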